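\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\ep}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title[Non-resonant Hopf links: a short proof]{A short proof of the existence of non-resonant Hopf links near a Hamiltonian equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grotta-Ragazzo, Liu and Salom\~ao found conditions on the Birkhoff-Gustavson normal form at a nondegenerate minimum of a Hamiltonian with two degrees of freedom under which every nearby energy surface carries a non-resonant Hopf link, and hence infinitely many periodic orbits. We give a short proof of their three theorems, under slightly weaker hypotheses. Once the link is moved onto the coordinate circles of $S^3$, both polar angles increase along the flow. The rotation numbers are then read from one scalar differential inequality, and the periodic orbits come from the classical Poincar\'e-Birkhoff theorem. No holomorphic curves are involved.
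\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study a smooth Hamiltonian system with two degrees of freedom at energies just above a nondegenerate minimum. In suitable canonical coordinates $z_j=x_j+iy_j$ centered at the minimum,
\[
H=H_2+\Oc_3,\qquad H_2=\frac{\alpha_1}{2}|z_1|^2+\frac{\alpha_2}{2}|z_2|^2,\qquad 0<\alpha_1\le\alpha_2,
\]
where $\Oc_n$ stands for a smooth function vanishing to order $n$ at the origin. With $\omega_0=\sum_j dy_j\wedge dx_j$, the Hamiltonian vector field $X$ is given by $\dot z_j=-2i\partial_{\bar z_j}H$. For small $E>0$, let $\Sigma_E$ be the component of $H^{-1}(E)$ near the origin, which is a convex three-sphere. Weinstein \cite{We} showed that $\Sigma_E$ has at least two periodic orbits. By the results of Hofer, Wysocki and Zehnder \cite{HWZ} and Franks \cite{Fra}, their number is two or infinite.

Rotation numbers help to decide which alternative holds. Fix a global frame $V_1,V_2$ of $T\Sigma_E/\R X$ with $\omega_0(V_1,V_2)>0$. Along an orbit of least period $T$, let $\vartheta(t)$ be a continuous argument, in this frame, of a nonzero solution of the linearized equations. The rotation number of the orbit is
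\[
\rho=\lim_{t\to+\infty}\frac{T\vartheta(t)}{2\pi t}.
\]
It is independent of the frame because $\Sigma_E$ is simply connected. A Hopf link formed by periodic orbits with rotation numbers $\rho_1,\rho_2$ is called \emph{non-resonant} if
\begin{equation}\label{twist}
(\rho_1-1)(\rho_2-1)\neq1.
\end{equation}
Hryniewicz, Momin and Salom\~ao \cite{HMS} proved, by means of cylindrical contact homology, that such a link forces infinitely many periodic orbits.

For $H=H_2$, the orbits in the two coordinate planes give equality in \eqref{twist}, so non-resonance must come from the higher order terms. Grotta-Ragazzo, Liu and Salom\~ao \cite{GLS} determined explicit sufficient conditions on these terms, and applied them to the spatial isosceles three-body problem, Hill's lunar problem and the H\'enon-Heiles system. Our purpose is to give a simpler proof of their criteria.

\subsection{Main results}
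Put $\lambda=\alpha_2/\alpha_1\geq1$. Fix $N$, and let
\[
H=H_N+\Oc_{N+1},\qquad H_N=\sum a_{k_1,k_2,l_1,l_2}\,z_1^{k_1}z_2^{k_2}\bar z_1^{l_1}\bar z_2^{l_2},
\]
be the Birkhoff-Gustavson normal form of order $N$, whose construction is recalled in section \ref{sec:nf}. Coefficients with a non-integer index are zero by convention. Throughout, we suppose that for some integer $2\le\nu\le N/2$ the numbers $a_{\nu,0,\nu,0}$, $a_{0,\nu,0,\nu}$, $a_{\nu-1,1,\nu-1,1}$, $a_{1,\nu-1,1,\nu-1}$ are not all zero, and we take the least such $\nu$. Define
\begin{gather*}
\Omega_{\nu,1}=a_{\nu-1,1,\nu-1,1}-\nu\lambda\, a_{\nu,0,\nu,0},\qquad
\Omega_{\nu,2}=a_{1,\nu-1,1,\nu-1}-\nu\lambda^{-1}a_{0,\nu,0,\nu},\\
\Omega_\nu=\frac{\Omega_{\nu,1}}{\alpha_2\alpha_1^{\nu-1}}+\frac{\Omega_{\nu,2}}{\alpha_1\alpha_2^{\nu-1}},\qquad b=a_{0,2,2\lambda,0}.
\end{gather*}
The three theorems have the same conclusion:
\begin{itemize}
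\item[$(\star)$] \emph{For all sufficiently small $E>0$, there are periodic orbits $\gamma_{1,E},\gamma_{2,E}\subset\Sigma_E$ that form a non-resonant Hopf link, and $\Sigma_E$ has infinitely many periodic orbits.}
\end{itemize}
The first one covers the weakly non-resonant equilibria, those with $\lambda\notin\N$.

\begin{thm}\label{thm1}
Let $\lambda\notin\N$. Each of the following conditions implies $(\star)$:
\begin{itemize}
\item[(i)] $\Omega_\nu\ne0$, and either $2\lambda\notin\N$ or $\lambda>\nu-1$;
\item[(ii)] $2\lambda\in\N$, $\lambda<\nu-1$, $b\neq0$ and $\Omega_{\nu,2}\ne0$.
\end{itemize}
\end{thm}

When $\lambda\geq2$ is an integer, we ask that the plane $\Pi=\{z_2=0\}$ be invariant near the origin. Equivalently,
\begin{equation}\label{plane}
\partial_{x_2}H=\partial_{y_2}H=0\quad\text{on }\Pi\text{ near }0.
\end{equation}

\begin{thm}\label{thm2}
Let $\lambda\ge2$ be an integer and let $H$ satisfy \eqref{plane}. Each of the following conditions implies $(\star)$:
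\begin{itemize}
\item[(i)] $\lambda\geq3$, $\Omega_\nu\neq0$, and either $\lambda>\nu-1$, or $\lambda=\nu-1$ and $b=0$;
\item[(ii)] $3\le\lambda<\nu-1$, $b\ne0$ and $\Omega_{\nu,2}\neq0$;
\item[(iii)] $\lambda=\nu=2$ and $\Omega_2\ne0$.
\end{itemize}
\end{thm}

When $\lambda=1$, we ask that $H$ be invariant under the map $R$ that rotates both $x=(x_1,x_2)$ and $y=(y_1,y_2)$ by $2\pi/p$, for some integer $p\ge3$. In this case all coefficients refer to $H_N\circ\Psi$, where
\[
\Psi(z_1,z_2)=2^{-1/2}\big(z_1+z_2,\ i(z_1-z_2)\big)
\]
is the map $\Psi$ of \cite{GLS} in complex notation. For $N\geq 6$, set
\[
\beta_1=\alpha_1(a_{2,1,2,1}-3a_{3,0,3,0})-6a_{2,0,2,0}\Omega_{2,1},\qquad
\beta_2=\alpha_1(a_{1,2,1,2}-3a_{0,3,0,3})-6a_{0,2,0,2}\Omega_{2,2}.
\]

\begin{thm}\label{thm3}
Let $\lambda=1$, $H\circ R=H$, $\nu=2$ and $b=0$. Each of the following conditions implies $(\star)$:
\begin{itemize}
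\item[(i)] $\Omega_2\ne0$;
\item[(ii)] $N\geq6$, $\Omega_{2,1}=-\Omega_{2,2}\ne0$ and $\beta_1+\beta_2+2\Omega_{2,1}\Omega_{2,2}\neq0$.
\end{itemize}
\end{thm}

\begin{rem}
These statements contain Theorems 1.1--1.3 of \cite{GLS}, where a rational $\lambda$ is written $|m_1|/m_2$ in lowest terms.
\begin{itemize}
\item Items (i) and (ii) of their Theorem 1.1 fall under Theorem \ref{thm1}-(i), and item (iv) is Theorem \ref{thm1}-(ii). Item (iii) never occurs, as it requires $m_2=2$ and $m_1$ even.
\item Items (i) and (ii) of their Theorem 1.2 fall under Theorem \ref{thm2}-(i), item (iii) is Theorem \ref{thm2}-(ii), and item (v) falls under Theorem \ref{thm2}-(iii). Items (iv) and (vi) never occur: they require a nonzero coefficient of $\bar z_1^2z_2$, which \eqref{plane} excludes by Proposition \ref{prop:nf}.
\item Their Theorem 1.3 is Theorem \ref{thm3}. The bound $N\geq6$, needed to define $\beta_j$, appears in their section 4.3.
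\end{itemize}
The hypothesis $\Omega_{\nu,1}\ne0$, present in several items of their first two theorems, turns out to be unnecessary.
\end{rem}

The proof in \cite{GLS} solves the linearized equations of $H_N$ in a quaternionic frame and expands the resulting square roots case by case. It passes to $H$ through a H\"older estimate for Floquet multipliers, with $N$ taken large, and then invokes \cite{HMS}. We avoid all of these steps. We move the two orbits of $H$ onto the coordinate circles of $S^3$ and follow the polar angles $\theta_1,\theta_2$. Their velocities are positive, and agree with those of $H_N$ up to $O(E^{(N-1)/2})$. The second fact gives \eqref{twist}, with no equation to solve. The first makes $\{\theta_1=0\}$ an annulus of section, for which \eqref{twist} is the twist condition of the Poincar\'e-Birkhoff theorem.

Several ingredients are borrowed. From \cite{GLS} we keep the two-parameter rescaling, the use of the symmetries to continue the orbits, and the resonant angle, called $\psi_j$ below. Combining a normal form with the Poincar\'e-Birkhoff theorem on an annulus bounded by two orbits goes back to Conley's work \cite{Co} on the lunar case of the restricted three-body problem; see also \cite{Ch}, and \cite{FW} for a recent annulus of this kind in vortex dynamics. The reading of \eqref{twist} as a twist condition is explained in \cite[Section 1.2]{HMS}. Blowing up periodic orbits into tori, as in \cite{Fri}, and the averaging step in Lemma \ref{lem:scalar} are standard devices.

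Section \ref{sec:nf} recalls the normal form and checks that it respects the symmetries. Section \ref{sec:angles} computes the angular equations of $H_N$. In section \ref{sec:H} we transfer them to $H$ and prove the three theorems together.

\section{Birkhoff-Gustavson normal forms}\label{sec:nf}

We use the classical construction \cite{Bi2,Gu,Mo}, with the same choices as in \cite{GLS}. Let $D$ denote differentiation along the flow of $H_2$. Since
\[
D(z^k\bar z^l)=-i\big(\alpha_1(k_1-l_1)+\alpha_2(k_2-l_2)\big)z^k\bar z^l,
\]
the homogeneous polynomials of each degree split as $\ker D\oplus\operatorname{im}D$. Suppose that the Taylor terms of $H$ of degree less than $n$ lie in $\ker D$, and let $H^{(n)}$ be the term of degree $n$. There is a unique $G\in\operatorname{im}D$, homogeneous of degree $n$, with $H^{(n)}+DG\in\ker D$. The equations
\begin{equation}\label{gen}
\xi=x+\partial_\eta G(\eta,x),\qquad y=\eta+\partial_xG(\eta,x)
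\end{equation}
define a local symplectomorphism $\Phi:(\eta,\xi)\mapsto(y,x)$ with $H\circ\Phi=H+DG+\Oc_{n+1}$. The steps $n=3,\dots,N$ lead to $H=H_N+\Oc_{N+1}$ with $DH_N=0$. For Theorem \ref{thm3} we then compose with $\Psi$, which is unitary and so preserves $\omega_0$, $H_2$ and $D$. From now on $z$, $H$ and $H_N$ refer to these final coordinates.

\begin{prop}\label{prop:nf}
In the setting of Theorem \ref{thm2}, both $H$ and $H_N$ satisfy \eqref{plane}. In the setting of Theorem \ref{thm3}, both are invariant under
\[
\mathcal R(z_1,z_2)=(e^{-2\pi i/p}z_1,\ e^{2\pi i/p}z_2).
\]
In all three settings, no monomial of $H_N$ has $k_1+l_1=1$ or $k_2+l_2=1$. In particular, the flow of $H_N$ preserves both coordinate planes.
\end{prop}

\begin{proof}
As $H_N$ is a Taylor polynomial of $H$, it suffices to prove the first two claims for $H$. We check that each step preserves the symmetry.

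If \eqref{plane} holds, then no monomial of $H^{(n)}$ has $k_2+l_2=1$. The monomials of $G$ are among those of $H^{(n)}$, so $\partial_{\eta_2}G=\partial_{x_2}G=0$ when $\eta_2=x_2=0$. At these points \eqref{gen} gives $\xi_2=y_2=0$. Hence $\Phi$ preserves $\Pi$, and $\Pi$ is invariant under the flow of $H\circ\Phi$.

If $\lambda=1$ and $H\circ R=H$, then $G\circ R=G$, because $R$ commutes with $D$ and $G$ is unique. Since $R$ applies the same rotation to $x$ and $y$, the equations \eqref{gen} are equivariant, and $\Phi$ commutes with $R$. Finally, $\Psi^{-1}R\Psi=\mathcal R$.

Now suppose that a monomial of $H_N$ has $k_j+l_j=1$. Then $k_j-l_j=\pm1$, while $k_1-l_1=-\lambda(k_2-l_2)$. Thus $\lambda=1$ if $j=1$, and $\lambda\in\N$ if $j=2$. Both are impossible in Theorem \ref{thm1}. In Theorem \ref{thm2}, the case $j=1$ is impossible and $j=2$ contradicts \eqref{plane}. In Theorem \ref{thm3}, $\mathcal R$ would multiply the monomial by $e^{\pm4\pi i/p}\neq1$.
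\end{proof}

\section{The angular equations for \texorpdfstring{$H_N$}{HN}}\label{sec:angles}

Write $z_j=r_je^{-i\theta_j}$, so that the flow of $H_N$ satisfies $\dot\theta_j=r_j^{-1}\partial_{r_j}H_N$. To treat the two planes alike, put
\[
\begin{aligned}
\lambda_1&=\lambda, &\quad \psi_1&=\theta_2-\lambda_1\theta_1, &\quad b_1&=a_{0,2,2\lambda_1,0}=b,\\
\lambda_2&=1/\lambda, & \psi_2&=\theta_1-\lambda_2\theta_2, & b_2&=a_{2,0,0,2\lambda_2}.
\end{aligned}
\]
Along trajectories, all angles are lifted to $\R$.

\begin{lem}\label{lem:model}
Let $E>0$ be small. As a point of $\{H_N=E\}$ approaches the $z_j$-plane with fixed angles, the value of $d\psi_j/d\theta_j$ for the flow of $H_N$ tends to
\[
f_j+g_j\cos(2\psi_j-c_j).
\]
Here $f_j$, $g_j\geq0$ and $c_j$ depend only on $E$. We have $g_j=0$ if $2\lambda_j\notin\N$, and in general
\begin{equation}\label{fg}
f_j=\Big(\frac2{\alpha_j}\Big)^{\nu}\Omega_{\nu,j}E^{\nu-1}+O(E^\nu),\qquad
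g_j=\frac{4|b_j|}{\alpha_j}\Big(\frac{2E}{\alpha_j}\Big)^{\lambda_j}+O(E^{\lambda_j+1}).
\end{equation}
If $\lambda=1$, $\nu=2$ and $N\ge6$, then
\begin{equation}\label{f2}
f_j=4\alpha_1^{-2}\Omega_{2,j}E+8\alpha_1^{-4}\beta_jE^2+O(E^3).
\end{equation}
\end{lem}

\begin{proof}
We take $j=1$; for $j=2$, exchange the indices. Let $A(r_1^2,r_2^2)$ be the sum of the terms of $H_N$ with $k=l$, including $H_2$. Every other monomial has $k_2\ne l_2$, hence $k_2+l_2\geq2$ by Proposition \ref{prop:nf}. Those with $k_2+l_2=2$ are the $|z_1|^{2m}\bar z_1^{2\lambda}z_2^2$ and their conjugates. Therefore
\[
H_N=A(r_1^2,r_2^2)+2r_2^2\operatorname{Re}\big(B(r_1)e^{-2i\psi_1}\big)+r_2^3Q,\qquad
B(r)=\sum_{m\ge0}a_{m,2,m+2\lambda,0}\,r^{2\lambda+2m},
\]
with $Q$ smooth in $(r_1,r_2,\theta_1,\theta_2)$, and $B=0$ if $2\lambda\notin\N$. As $r_2\to0$, $r_1^2$ tends to the small solution $s=2E/\alpha_1+O(E^2)$ of $A(s,0)=E$, and
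\[
\dot\theta_1\to2\partial_1A(s,0),\qquad \dot\theta_2\to2\partial_2A(s,0)+4\operatorname{Re}\big(B(\sqrt s)e^{-2i\psi_1}\big).
\]
So the limit has the stated form, with
\[
f_1=\frac{\partial_2A(s,0)-\lambda\,\partial_1A(s,0)}{\partial_1A(s,0)},\qquad g_1=\frac{2|B(\sqrt s)|}{\partial_1A(s,0)}.
\]
The denominator is $\alpha_1/2+O(s)$. By the definition of $\nu$, the numerator of $f_1$ is $\Omega_{\nu,1}s^{\nu-1}+O(s^\nu)$. This proves \eqref{fg}. For \eqref{f2}, substitute $s=2E/\alpha_1-8a_{2,0,2,0}E^2/\alpha_1^3+O(E^3)$ in
\[
f_1=\frac{\Omega_{2,1}s+(a_{2,1,2,1}-3a_{3,0,3,0})s^2}{\alpha_1/2+2a_{2,0,2,0}s}+O(s^3).\qedhere
\]
\end{proof}

For $H$ itself, these equations will hold only up to an error. The next lemma allows for that.

\begin{lem}\label{lem:scalar}
Let $\psi:\R\to\R$ be a $C^1$ function with $|\psi'-f-g\cos(2\psi-c)|\le\kappa$, where $f,c$ and $g,\kappa\geq0$ are constants. Suppose that $\mu=\lim_{t\to+\infty}\psi(t)/t$ exists. Then
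\begin{itemize}
\item[(a)] $|\mu-f|\le g+\kappa$;
\item[(b)] $\mu=0$ if $g>|f|+\kappa$;
\item[(c)] $|\mu-f|\le g^2/|f|+2\kappa$ if $g<|f|$.
\end{itemize}
\end{lem}

\begin{proof}
Item (a) follows by integration. In (b), $\psi'>0$ wherever the cosine equals $1$, and $\psi'<0$ wherever it equals $-1$. So $\psi$ is trapped in a bounded interval for $t\geq0$. For (c), write $C=\cos(2\psi-c)$ and $\psi'=f+gC+r$ with $|r|\le\kappa$. Then
\[
\Big(\psi-\frac g{2f}\sin(2\psi-c)\Big)'=(f+gC+r)\Big(1-\frac gfC\Big)=f-\frac{g^2}fC^2+r\Big(1-\frac gfC\Big),
\]
and we integrate again.
\end{proof}

\section{Non-resonant Hopf links for \texorpdfstring{$H$}{H}}\label{sec:H}

Let $S^3\subset\C^2$ be the unit sphere, with its circles $C_1=\{z_2=0\}$ and $C_2=\{z_1=0\}$. Following \cite{GLS}, consider the family
\[
H_{\ep,\delta}(z)=\ep^{-2}H_N(\ep z)+\delta\,\ep^{-N-1}(H-H_N)(\ep z)
\]
on a fixed large ball, for $(\ep,\delta)$ near $(0,0)$. By Taylor's formula it is smooth in $(\ep,\delta,z)$, also at $\ep=0$, and $H_{0,0}=H_2$. The level $\{H_{\ep,\delta}=1\}$ is a radial graph over $S^3$. Radial projection, which leaves $\theta_1$ and $\theta_2$ unchanged, carries its Hamiltonian vector field to a field $X_{\ep,\delta}$ on $S^3$ that depends smoothly on $(\ep,\delta)$. With $E=\ep^2$, we have:
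\begin{itemize}
\item $X_{\ep,\ep^{N-1}}$ represents the flow of $H$ on $\Sigma_E$;
\item $X_{\ep,0}$ represents the flow of $H_N$ at energy $E$, and is tangent to $C_1\cup C_2$;
\item $X_{0,0}$ is the linear field $\dot z_j=-i\alpha_jz_j$.
\end{itemize}
The symmetries in Proposition \ref{prop:nf} are shared by the whole family.

\subsection{Straightening the link}

\begin{prop}\label{prop:straight}
For $(\ep,\delta)$ near $(0,0)$, there is a smooth family of diffeomorphisms $h_{\ep,\delta}$ of $S^3$, with $h_{\ep,0}=\mathrm{id}$, such that $Z_{\ep,\delta}=h_{\ep,\delta}^*X_{\ep,\delta}$ is tangent to $C_1\cup C_2$.
\end{prop}

\begin{proof}
On the solid torus $\{|z_2|<1/2\}$, use the coordinates $(\theta_1,z_2)$ and take $\theta_1$ as time. We look for a $2\pi$-periodic solution $z_2=u_{\ep,\delta}(\theta_1)$ that is smooth in the parameters and vanishes for $\delta=0$. The flow map $P^\tau_{\ep,\delta}:z_2(0)\mapsto z_2(\tau)$ fixes $0$ when $\delta=0$, and $P^\tau_{0,0}$ is multiplication by $e^{-i\lambda\tau}$.

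In the setting of Theorem \ref{thm1}, $e^{-2\pi i\lambda}\neq1$. The implicit function theorem gives a unique fixed point of $P^{2\pi}_{\ep,\delta}$ near $0$, and $u_{\ep,\delta}$ is the solution through it.

In the setting of Theorem \ref{thm2}, take $u_{\ep,\delta}=0$.

In the setting of Theorem \ref{thm3}, apply the implicit function theorem to $e^{-2\pi i/p}P^{2\pi/p}_{\ep,\delta}$, which for $\ep=\delta=0$ is multiplication by $e^{-4\pi i/p}\ne1$. The flow commutes with $\mathcal R(\theta_1,z_2)=(\theta_1+2\pi/p,e^{2\pi i/p}z_2)$. Hence the solution through the fixed point satisfies $u(\theta_1+2\pi/p)=e^{2\pi i/p}u(\theta_1)$, and is $2\pi$-periodic.

Choose a cutoff function $\chi$ with compact support in $\{|z_2|<1/2\}$ and $\chi(0)=1$, and set
\[
h_{\ep,\delta}(\theta_1,z_2)=\big(\theta_1,\ z_2+\chi(z_2)u_{\ep,\delta}(\theta_1)\big).
\]
Do the same on the disjoint solid torus $\{|z_1|<1/2\}$. There the first argument applies to Theorems \ref{thm1} and \ref{thm2}, since $1/\lambda\notin\Z$, and the third applies to Theorem \ref{thm3} with $\mathcal R^{-1}$ in place of $\mathcal R$. Extend $h_{\ep,\delta}$ by the identity elsewhere.
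\end{proof}

For $E=\ep^2$, the field $Z_E:=Z_{\ep,\ep^{N-1}}$ is conjugate to $X|_{\Sigma_E}$. Let $\gamma_{j,E}\subset\Sigma_E$ be the periodic orbit corresponding to $C_j$, and let $\rho_j$ be its rotation number. By construction, $\gamma_{1,E}\cup\gamma_{2,E}$ is a Hopf link.

\subsection{Rotation numbers}
We blow up the link by passing to polar coordinates:
\[
M=[0,\pi/2]\times(\R/2\pi\Z)^2\to S^3,\qquad(\phi,\theta_1,\theta_2)\mapsto(e^{-i\theta_1}\cos\phi,\ e^{-i\theta_2}\sin\phi).
\]
Denote by $\T_j\subset\partial M$ the torus over $C_j$.

\begin{prop}\label{prop:rot}
For small $E>0$, the field $Z_E$ lifts to a smooth field on $M$, tangent to $\partial M$, with $\dot\theta_1>0$ and $\dot\theta_2>0$. Along every trajectory in $\T_j$,
\begin{gather}
\Big|\frac{d\psi_j}{d\theta_j}-f_j-g_j\cos(2\psi_j-c_j)\Big|\le\kappa,\qquad\text{where }\kappa=O(E^{(N-1)/2}),\label{ineq}\\
\rho_j=1+\lambda_j+\mu_j,\qquad\text{where }\mu_j=\lim_{t\to+\infty}\psi_j/\theta_j.\label{rho}
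\end{gather}
\end{prop}

\begin{proof}
We argue near $C_1$; the case of $C_2$ is the same. Let $w(\theta_1,z_2)$ be the $z_2$-component of $Z_{\ep,\delta}$. Since $w(\theta_1,0)=0$,
\[
\frac{\dot r_2}{r_2}-i\dot\theta_2=\frac{w}{z_2}=e^{i\theta_2}\int_0^1d_{z_2}w(\theta_1,\tau r_2e^{-i\theta_2})[e^{-i\theta_2}]\,d\tau .
\]
The right side is smooth up to $r_2=0$, also in the parameters. So $Z_{\ep,\delta}$ lifts to a smooth family of fields on the compact manifold $M$, tangent to $\partial M$. For $\ep=\delta=0$ we have $\dot\theta_j=\alpha_j$, which gives the positivity. The function $d\psi_1/d\theta_1$ on $\T_1$ is smooth in $(\ep,\delta)$, and for $\delta=0$ it is given by Lemma \ref{lem:model}. Taking $\delta=\ep^{N-1}$ yields \eqref{ineq}.

Modulo $Z_E$, the linearized equation along $C_1$ is $\dot\zeta=d_{z_2}w(\theta_1,0)[\zeta]$, with $\zeta\in\C$. The formula above, at $r_2=0$, says that $e^{-i\theta_2}$ is the direction of a solution $\zeta$. To measure its argument, use the global frame $V=(-\bar z_2,\bar z_1)$, $-iV$ on $S^3$. The pull-back of $\omega_0$ from the energy level is positive on this frame for $\ep=\delta=0$, because $\omega_0(V,-iV)=1$ and the radial direction is $\omega_0$-orthogonal to $\C V$. It stays positive for small parameters, so the frame computes $\rho_1$. On $C_1$ we have $V=(0,e^{i\theta_1})$, hence
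\[
(0,e^{-i\theta_2})=\cos(\theta_1+\theta_2)\,V+\sin(\theta_1+\theta_2)\,(-iV).
\]
As $\theta_1$ gains $2\pi$ in each period, $\rho_1=\lim(\theta_1+\theta_2)/\theta_1$. This is \eqref{rho}.
\end{proof}

\subsection{Infinitely many periodic orbits}
We use the Poincar\'e-Birkhoff theorem in its classical form \cite{Bi1,BN}: \emph{let $F$ be an area-preserving homeomorphism of the closed annulus, isotopic to the identity. A lift of $F$ to the universal cover that moves the two boundary lines in opposite directions has a fixed point.}

\begin{prop}\label{prop:PB}
If $E>0$ is small and $(\rho_1-1)(\rho_2-1)\ne1$, then $\Sigma_E$ has infinitely many periodic orbits.
\end{prop}

\begin{proof}
Since $\dot\theta_1>0$ on $M$, we may take $\theta_1$ as time. The time-$2\pi$ map $F$ is a diffeomorphism of the closed annulus $\{\theta_1=0\}$, with coordinates $(\phi,\theta_2)$. The flow provides an isotopy to the identity and a lift $\tilde F$. By \eqref{rho}, the rotation numbers $\lim\theta_2/\theta_1$ of $\tilde F$ on the two boundary lines are $\rho_1-1$ and $(\rho_2-1)^{-1}$. They differ by hypothesis.

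The map $F$ preserves the pull-back of $\omega_0$, which equals $\pm\sigma\,d\phi\wedge d\theta_2$ with $\sigma$ smooth, and positive in the interior. Put $\bar\sigma(\theta_2)=\int_0^{\pi/2}\sigma\,d\phi$. The functions $\bar\sigma^{-1}\int_0^\phi\sigma\,d\phi$ and $\int_0^{\theta_2}\bar\sigma\,d\theta_2$ define a homeomorphism onto a standard closed annulus that takes this measure to the standard area. So the theorem applies to the iterates of $F$.

Let $m/n$, with $n>0$, be a rational strictly between the two boundary rotation numbers. Then $\tilde F^n$, followed by $\theta_2\mapsto\theta_2-2\pi m$, moves the boundary lines in opposite directions, and so has an interior fixed point. This gives a periodic orbit along which $\theta_1$ gains $2\pi n$ and $\theta_2$ gains $2\pi m$. Different ratios $m/n$ give different orbits.
\end{proof}

\subsection{Proof of Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}}
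By \eqref{rho} and Proposition \ref{prop:PB}, it remains to show that
\[
\Delta:=(\rho_1-1)(\rho_2-1)-1=\lambda_2\mu_1+\lambda_1\mu_2+\mu_1\mu_2
\]
is nonzero for small $E>0$. We apply Lemma \ref{lem:scalar} to \eqref{ineq}, using \eqref{fg}. Note that $\kappa=O(E^{\nu-1/2})$, since $N\ge2\nu$.

In every case, $g_2=O(E^{\nu-1/2})$. Indeed, $g_2=0$ unless $\lambda\in\{1,2\}$. For these two values our hypotheses include $\nu=2$. Moreover $b_2=0$: if $\lambda=2$ this follows from Proposition \ref{prop:nf}, and if $\lambda=1$ then $b_2=\bar b=0$. Thus $g_2=O(E^{\lambda_2+1})=O(E^{3/2})$. Lemma \ref{lem:scalar}-(a) now gives $\mu_2=f_2+O(E^{\nu-1/2})$.

\medskip
\noindent\emph{Theorems \ref{thm1}-(i), \ref{thm2}-(i), \ref{thm2}-(iii) and \ref{thm3}-(i).} Here either $2\lambda\notin\N$, or $\lambda\geq\nu-1/2$, or $\lambda=\nu-1$ and $b=0$. In each case $g_1=O(E^{\nu-1/2})$, so Lemma \ref{lem:scalar}-(a) gives $\mu_1=f_1+O(E^{\nu-1/2})$. Hence
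\[
\Delta=2^\nu\Omega_\nu E^{\nu-1}+O(E^{\nu-1/2}).
\]

\noindent\emph{Theorems \ref{thm1}-(ii) and \ref{thm2}-(ii).} Here $g_1$ has exact order $E^\lambda$ with $\lambda<\nu-1$, so it exceeds $|f_1|+\kappa=O(E^{\nu-1})$. Lemma \ref{lem:scalar}-(b) gives $\mu_1=0$. Hence
\[
\Delta=\lambda\,(2/\alpha_2)^\nu\,\Omega_{\nu,2}E^{\nu-1}+O(E^{\nu-1/2}).
\]

\noindent\emph{Theorem \ref{thm3}-(ii).} Here $\kappa=O(E^{5/2})$ and, for $j=1,2$, $g_j=O(E^2)$ while $|f_j|$ has exact order $E$. Lemma \ref{lem:scalar}-(c) gives $\mu_j=f_j+O(E^{5/2})$. By \eqref{f2} and $\Omega_{2,1}+\Omega_{2,2}=0$,
\[
\Delta=8\alpha_1^{-4}(\beta_1+\beta_2+2\Omega_{2,1}\Omega_{2,2})E^2+O(E^{5/2}).
\]

In all three cases the leading coefficient is nonzero by hypothesis, and $(\star)$ follows. \qed

\end{document}
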